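\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HZ}{\mathrm{Homeo}_{\mathbb Z}(\mathbb R)}
\DeclareMathOperator{\trans}{trans}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\supp}{supp}

\title{Conway spheres, germs at infinity, and\\ left-orderability at every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
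\maketitle

\begin{abstract}
We prove that every rational Dehn filling of a knot exterior has left-orderable fundamental group when the knot is the union of two tangles whose groups admit compatible actions on the line. The hypothesis holds, however the tangles are glued, if in each of them one strand is knotted with genus $g$, while the other strand is not homotopic into the boundary and passes under the first at most $2g-2$ times. It also holds for the three families of knots for which Wang recently proved left-orderability at all sufficiently large slopes; for these we obtain every slope. The proof constructs, by a recursion, a representation into a group of germs at infinity. The case of an arbitrary essential Conway sphere remains open.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $K\subset S^3$ is a knot, $M$ is its exterior, and $M(r)$ is the Dehn filling of slope $r\in\Q$. A \emph{tangle} is a $3$-ball containing two disjoint properly embedded arcs, called its \emph{strands}. A sphere $C$ which cuts $(S^3,K)$ into two tangles is a \emph{Conway sphere}; it is \emph{essential} when the four-holed sphere $C'=C\cap M$ is incompressible. A nontrivial group is \emph{left-orderable} if it carries a left-invariant total order.

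\medskip

By a theorem of Lidman-Moore-Zibrowius \cite{lmz}, no $M(r)$ is an $L$-space when $K$ has an essential Conway sphere. In view of the $L$-space conjecture \cite{bgw}, Wang conjectured that all of these fillings have left-orderable fundamental group (Conjecture 1.1 of \cite{wang}). One hypothesis must be added, because some cable knots have both an essential Conway sphere and a reducible filling with torsion (Remark \ref{rmk:cable}).

\begin{conjecture}\label{conj:main}
If $K$ has an essential Conway sphere, then $\pi_1(M(r))$ is left-orderable whenever $r\in\Q$ and $M(r)$ is irreducible.
\end{conjecture}

Wang proved this for the \emph{torus-torus}, \emph{twist-torus}, and \emph{twist-twist knots} when $r$ lies outside an unspecified compact interval depending on the knot (Theorem 3 of \cite{wang}). In this paper we remove the restriction on the slope, and we replace these families by a class of tangles in which one strand may have any nontrivial knot type.

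\medskip

Our first result is a gluing criterion. Let $T$ be a tangle with oriented strands $a$ and $c$. Erasing $a$ leaves the exterior of a knot. A \emph{ladder of type $(h,s)$} is an action of the group of this knot on $\R$, with a discrete set of fixed points of the meridian, in which travelling along $c$ advances these points by $2h$ half-steps and travelling along $a$ advances them by an odd number $s$ of half-steps. The precise conditions are in Definition \ref{def:ladder}.

\begin{mainthm}\label{mainthm:a}
Let $K$ be the union of two tangles, oriented by $K$, which admit ladders of types $(h_1,s_1)$ and $(h_2,s_2)$. Suppose that
\begin{equation*}
2h_1+s_1=2h_2+s_2\qquad\text{and}\qquad s_1<2h_2 .
\end{equation*}
Then, for every $r\in\Q$, the manifold $M(r)$ is irreducible and $\pi_1(M(r))$ is left-orderable.
\end{mainthm}

Our second result gives topological hypotheses under which this applies. Call $T$ \emph{hooked} if $c$ is knotted and $a$ cannot be homotoped, rel endpoints, into the boundary of the exterior of $c$. Write $g(T)$ for the genus of the knot type of $c$. The \emph{length} $N(T)$, defined in Section \ref{sec:ladders}, is at most the number of times that $a$ passes under $c$ in any diagram. Section \ref{sec:maximal} also assigns to $T$ a \emph{sign}, which changes when either strand is reversed.

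\begin{mainthm}\label{mainthm:b}
Let $K$ be the union of two hooked tangles $T_1,T_2$, oriented by $K$. Then $\pi_1(M(r))$ is left-orderable for every $r\in\Q$ in each of the following cases.
\begin{enumerate}
\item $N(T_i)\le 2g(T_i)-2$ for $i=1,2$.
\item $N(T_i)\le 2g(T_i)-1$ for $i=1,2$, and the two signs agree.
\item $T_2$ is a copy of $T_1$ or of its mirror image, and both signs are negative.
\end{enumerate}
\end{mainthm}

Case (1) places no condition on the gluing map, and case (3) places no condition on the length. The conditions on signs depend only on how the endpoints are matched, and a sign can be changed by inserting a half-twist which exchanges the two ends of a strand. Our third result treats the knots of \cite{wang}.

\begin{mainthm}\label{mainthm:c}
Let $K$ be an $(n,m)$ torus-torus, twist-torus, or twist-twist knot, in the base or flipped-pair class, with $n,m\ge1$. Then $\pi_1(M(r))$ is left-orderable for every $r\in\Q$.
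\end{mainthm}

Thus Conjecture \ref{conj:main} holds in full for these families, including $K8a14$ and the other $27$ census knots listed in \cite{wang}. We do not prove it for all knots; Section \ref{sec:future} describes what is left.

\medskip

The proof inserts each ladder into the other at the marked fixed points, and repeats this indefinitely. The result is an ordered set of finite words on which both tangle groups act. The filling relation is then read as a recursion, which determines how the two actions are identified at a point from how they are identified at lower points. All relations hold near $+\infty$, and this suffices for orderability. The slope enters only through a root of the meridian, which is why no slope is excluded.

\medskip

We take two ideas from Wang \cite{wang}: to begin with representations that kill one strand of each tangle, and to cut the longitude into four pieces whose displacements cancel. Our ladders come from the universal circle actions of Boyer-Gordon-Hu \cite{bghslope}, who also proved that all fillings of composite knots are left-orderable \cite{bghjsj}. Zung \cite{zung} and Zhao \cite{zhao} obtained complete ranges of slopes for fibered knots whose pseudo-Anosov monodromy has orientable invariant foliations, and Zhao used germs at infinity for this purpose. Our extension lemma is a tower argument in the manner of Strebel \cite{strebel} and Howie \cite{howie}. Solving an equation in order automorphisms piece by piece is also an established technique; compare \cite{adelekeholland}.

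\subsection{Outline of the paper}

Section \ref{sec:ladders} fixes notation and defines ladders. Section \ref{sec:maximal} constructs ladders for hooked tangles. Section \ref{sec:words} builds actions of tangle groups on words with prescribed behavior on the Conway sphere. Section \ref{sec:gluing} glues these actions and proves Theorem \ref{mainthm:a}. Section \ref{sec:families} proves Theorems \ref{mainthm:b} and \ref{mainthm:c} and gives examples, and Section \ref{sec:future} lists the remaining cases.

\section{Tangles and ladders}\label{sec:ladders}

Groups act on the left. We use the same letter for a tangle and its exterior. Let $T$ have oriented strands $a$ and $c$, and number the ends so that $a$ runs from $1$ to $2$ and $c$ runs from $3$ to $4$. Put the basepoint in the four-holed sphere $C'\subset\partial T$, and let $H=\pi_1(C')$. Join the basepoint to the four boundary circles by arcs in $C'$ that are otherwise disjoint. This defines positively oriented meridians $\mu_1,\dots,\mu_4\in H$, any three of which form a free basis of $H$. Travelling backwards along the tube around each strand gives $\ell_a,\ell_c\in\pi_1(T)$ with
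\begin{equation}\label{eq:strands1}
\ell_a\mu_1\ell_a^{-1}=\mu_2,\qquad \ell_c\mu_3\ell_c^{-1}=\mu_4 .
\end{equation}

Let $E$ be the exterior of $c$ alone. It is obtained from $T$ by attaching a $2$-handle along a meridian of $a$, and it is the exterior of a knot in $S^3$. Put $\Gamma=\pi_1(E)$, and keep the names $\ell_a,\ell_c$ for the images of these elements in $\Gamma$. The elements $\mu_1,\mu_2$ die in $\Gamma$, while $\mu_3,\mu_4$ map to one meridian $m$. The peripheral subgroup is $P=\langle m,\ell_c\rangle$. Other choices of arcs multiply $\ell_a,\ell_c\in\Gamma$ on the left and right by powers of $m$, which affects nothing below.

\begin{definition}
The tangle $T$ is \emph{hooked} if $c$ is knotted and $\ell_a\notin P$. Its \emph{length} $N(T)$ is the least $N$ such that some element of $\langle m\rangle\ell_a\langle m\rangle$ is a product of $N$ conjugates of powers of $m$.
\end{definition}

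In a diagram, each crossing of $a$ under $c$ contributes one Wirtinger generator to $\ell_a\in\Gamma$. This gives the bound on $N(T)$ stated in the introduction. A compressing disk for $C'$ would separate the strands and force $\ell_a\in\langle m\rangle$, so a Conway sphere with hooked tangles on both sides is essential.

\begin{definition}\label{def:ladder}
Let $h\ge1$ and let $s$ be odd. Consider an action of $\Gamma$ on $\R$ by increasing homeomorphisms, and an increasing sequence $\Sigma=\{y_j\}$, indexed by the odd integers and unbounded in both directions. For even $j$, call $A_j=(y_{j-1},y_{j+1})$ a \emph{block}. These data form a \emph{ladder of type $(h,s)$} if, for all odd $j$,
\begin{enumerate}
\item[(L1)] $my_j=y_j$ and $\ell_cy_j=y_{j+2h}$;
\item[(L2)] $\gamma y_j\in\Sigma$ only if $\gamma\in P$;
\item[(L3)] $\ell_ay_j\in A_{j+s}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lma:reverse}
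In a ladder of type $(h,s)$, one has $\ell_a^{-1}y_j\in A_{j-s}$. If both strands are reversed, or $T$ is replaced by its mirror image, there is again a ladder of type $(h,s)$.
\end{lemma}

\begin{proof}
By (L3), $\ell_ay_{j-s-1}<y_j<\ell_ay_{j-s+1}$, which is the first claim. Reversing both strands inverts $\ell_a$ and $\ell_c$, and we compensate by reflecting $\R$. Mirroring changes only $m$, to $m^{-1}$.
\end{proof}

\section{Ladders from maximal actions}\label{sec:maximal}

Let $\HZ$ be the group of increasing homeomorphisms of $\R$ commuting with $x\mapsto x+1$. Translation number on this group is conjugation invariant and homogeneous, and satisfies $|\trans(ff')-\trans(f)-\trans(f')|\le1$; see \cite{ghys}. In this section $c$ is knotted with genus $g$, and $\eta=2g-1$.

\begin{definition}
A homomorphism $\Gamma\to\HZ$ is a \emph{maximal action} if $m(0)=0$ and $\ell_c(0)=\eta$. It is \emph{sharp} if, in addition, $\gamma(0)\in\Z$ only for $\gamma\in P$.
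\end{definition}

Theorem 1.5 of \cite{bghslope} states, for a nontrivial knot, that $\Gamma$ acts on the circle so that $P$ has a fixed point, and so that in any lift to $\HZ$ the preferred longitude $\lambda$ has translation number $\pm\eta$. Lifts exist because $H^2(\Gamma;\Z)=0$. Choose the lift in which $m$ has fixed points, and conjugate by a translation and possibly a reflection. This gives a maximal action.

\subsection{Making a maximal action sharp}

Fix a maximal action, and put $\Delta=\{\gamma\in\Gamma:\gamma(0)\in\Z\}$. This group contains $P$, and $\trans(\gamma)=\gamma(0)$ is a homomorphism on it.

\begin{lemma}\label{lma:indicable}
If $\Delta'\le\Delta$ is finitely generated and properly contains $P$, then some nonzero homomorphism $\Delta'\to\Z$ vanishes on $P$.
\end{lemma}

\begin{proof}
Let $S\subset E$ be a Seifert surface of genus $g$, with the basepoint on $\partial S$.

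\medskip

\emph{Step 1: $\Delta\cap\pi_1(S)$ is cyclic.} Otherwise it contains a free subgroup of rank two. By \cite{scott}, this subgroup is the fundamental group of an incompressible subsurface $S_0$ in the interior of a finite cover $S'$ of $S$, say of degree $n$. For an incompressible subsurface $R\subset S'$, let $\epsilon(R)$ be the sum of the translation numbers of its oriented boundary curves. This quantity is additive, and cutting $R$ into annuli and pairs of pants gives $|\epsilon(R)|\le-\chi(R)$. We have $|\epsilon(S')|=n\eta=-\chi(S')$. Also $\epsilon(S_0)=0$, since $\trans$ is a homomorphism on $\pi_1(S_0)$. Applying the inequality to the complement of $S_0$ gives $n\eta\le n\eta+\chi(S_0)$, which is false.

\medskip

\emph{Step 2: the compact core.} The torus $\partial E$ lifts to a boundary component $\partial_0$ of the cover of $E$ with group $\Delta'$. By \cite{mccullough}, this cover has a compact core $E_0$ containing $\partial_0$, and we may take $E_0$ to be irreducible. Suppose that the lemma fails. Then $H_1(\partial_0;\Q)\to H_1(E_0;\Q)$ is onto. It is also injective, since translation number and abelianization are independent on $P$. The kernel of $H_1(\partial E_0;\Q)\to H_1(E_0;\Q)$ has half dimension, so $\partial E_0$ consists of $\partial_0$ and exactly one other torus $\partial_1$. Both are incompressible.

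Homotope the map $E_0\to E$, rel $\partial_0$, until the preimage of $S$ is an incompressible surface. This preimage meets $\partial_0$ in the single curve $\lambda$. By Step 1, the component containing $\lambda$ is an annulus, and its other boundary curve must lie on $\partial_1$. Hence a conjugate of $\pi_1(\partial_1)$ in $\Delta'$ centralizes $\lambda$. A nontrivial element of $P$ has centralizer larger than $P$ only if its slope is that of an essential annulus in $E$ \cite{simon}. Such a slope is meridional or a cabling slope, and is never $0$. So $\pi_1(\partial_1)$ is conjugate into $P$. Lemma 5.1 of \cite{waldhausen} now gives $E_0\cong\partial_0\times I$, contradicting $\Delta'\ne P$.
\end{proof}

\begin{prop}\label{prop:sharp}
Every maximal action $\rho$ can be replaced by a sharp maximal action $\rho'$ such that, whenever $\rho(\gamma)(0)\notin\Z$, the points $\rho(\gamma)(0)$ and $\rho'(\gamma)(0)$ lie in the same component of $\R\setminus\Z$.
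\end{prop}

\begin{proof}
We first give $\Delta/P$ an invariant total order, by the relative Burns-Hale argument of \cite{ads}. For any $\gamma_1,\dots,\gamma_n\in\Delta\setminus P$ there are signs $\epsilon_i$ such that the semigroup generated by the sets $P\gamma_i^{\epsilon_i}P$ misses $P$. Indeed, apply Lemma \ref{lma:indicable} to $\langle P,\gamma_1,\dots,\gamma_n\rangle$. Choose $\epsilon_i$ to make the value of the homomorphism positive when it is nonzero, and choose the remaining signs by induction on $n$. By compactness there is one such choice for all of $\Delta\setminus P$. The resulting semigroup $\Delta_+$ orders $\Delta/P$ by the rule $\gamma P<\gamma'P$ if $\gamma^{-1}\gamma'\in\Delta_+$.

Since $(\Delta/P)\times\Q$, ordered lexicographically, is isomorphic to $\Q$, the group $\Delta$ acts on a closed interval with an interior point $\xi$ whose stabilizer is $P$. Now $\Gamma\times\Z$ acts on $\R$ by $\rho$ and integer translations, and the stabilizer of $0$ is isomorphic to $\Delta$. Blow up each point of the orbit of $0$ to a copy of this interval, with the induced action. On the new line, choose a coordinate in which $\Z$ again acts by integer translations and $\xi=0$. This defines $\rho'$.
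\end{proof}

\subsection{The resulting ladders}

Let $T$ be hooked. Choose a sharp maximal action, and put $\delta=\ell_a(0)$, so that $\delta\notin\Z$. The \emph{sign} of $T$ is the sign of $\delta$. It is computed with the chosen action; we use the same action, reflected if necessary, for all orientations of $T$ and for its mirror image. Reversing either strand changes the sign.

\begin{prop}\label{prop:types}
We have $|\delta|<N(T)$. Moreover:
\begin{enumerate}
\item $T$ has a ladder of type $(1,2\lfloor\delta/\eta\rfloor+1)$. If $|\delta|<\eta$, this type is $(1,\operatorname{sgn}\delta)$.
\item If $|\delta|<\eta-1$, then $T$ has a ladder of some type $(h,s)$ with $2h+s=3$.
\end{enumerate}
\end{prop}

\begin{proof}
A conjugate of a power of $m$ has a fixed point, so it moves every point by less than $1$. Powers of $m$ preserve each interval $[n,n+1]$. This gives $|\delta|<N(T)$.

For any nonempty $\Sigma\subset\Z$ invariant under translation by $\eta$, conditions (L1) and (L2) hold with $h=|\Sigma/\eta\Z|$, and $\ell_ay=y+\delta$ on $\Sigma$. Taking $\Sigma=\eta\Z$ proves (1), and also (2) when $\delta>0$. Suppose that $1-\eta<\delta<0$. Put $n=\lfloor\eta+\delta\rfloor$, so that $1\le n<\eta$, and put $h=\lceil\eta/n\rceil\ge2$. Take
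\begin{equation*}
\Sigma=\{0,n,\dots,(h-1)n\}+\eta\Z .
\end{equation*}
Then $y_{j+2}-y_j\le n$ and $y_{j+4}-y_j\ge n+1$. Hence $y_j+\eta+\delta\in A_{j+3}$, that is, $\ell_ay_j\in A_{j+3-2h}$.
\end{proof}

\section{Actions of tangle groups on words}\label{sec:words}

In this section and the next, assume the hypotheses of Theorem \ref{mainthm:a}. Put $G_i=\pi_1(T_i)$, so that $\pi_1(M)$ is the pushout of $G_1\leftarrow H\to G_2$. Call the strands $a,c$ in $T_1$ and $b,d$ in $T_2$, where the ladders belong to the knotted strands $c$ and $d$. By Lemma \ref{lma:reverse} we may reverse $K$, and so assume that it runs through $a,b,c,d$ in this order. Besides \eqref{eq:strands1}, we have $\ell_b,\ell_d\in G_2$ with
\begin{equation}\label{eq:strands2}
\ell_b\mu_2\ell_b^{-1}=\mu_3,\qquad \ell_d\mu_4\ell_d^{-1}=\mu_1 .
\end{equation}
The elements $\mu_4$ and $\Lambda=\ell_c\ell_b\ell_a\ell_d$ form a basis of $\pi_1(\partial M)$.

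\medskip

We use the ladder of $T_2$ with both strands reversed, and we shift its indices by one. Thus side $1$ has marked points $y_j$ for odd $j$ and blocks $A_j$ for even $j$, while side $2$ has marked points for even $j$ and blocks for odd $j$. We have
\begin{equation}\label{eq:ladders}
\begin{aligned}
\ell_cy_j&=y_{j+2h_1}, &\qquad \ell_a^{\pm1}y_j&\in A_{j\pm s_1} &\qquad &(j\text{ odd}),\\
\ell_d^{-1}y_j&=y_{j+2h_2}, & \ell_b^{\mp1}y_j&\in A_{j\pm s_2} & &(j\text{ even}).
\end{aligned}
\end{equation}
Every statement about side $1$ has a counterpart for side $2$, obtained by exchanging parities and substituting
\begin{equation}\label{eq:symmetry}
(\mu_1,\mu_2,\mu_3,\mu_4,\ell_a,\ell_c)\longleftrightarrow(\mu_3,\mu_2,\mu_1,\mu_4,\ell_b^{-1},\ell_d^{-1}).
\end{equation}

\subsection{Words and wreath products}

On each block of side $1$, write $m$ as the time-one map of a flow which is conjugate to a translation flow on each component of the support of $m$ and is stationary elsewhere. Choose these flows on $h_1$ consecutive blocks and transport them by powers of $\ell_c$. Let $V_1$ be the group of homeomorphisms of $\R$ which act on each block by some rational time of its flow, the times being independent. Then $V_1$ is a $\Q$-vector space which contains $m$ and is normalized by $\ell_c$. The stabilizer in $V_1$ of any point is the kernel of a linear map $V_1\to\Q$, possibly zero. Choose a countable dense set $L_1\subset\R$ which contains the marked points and is invariant under $G_1$ and $V_1$. Define $V_2$ and $L_2$ in the same way.

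\medskip

Let $X_i$ be the set of nonempty finite words whose letters come alternately from $L_1$ and $L_2$, beginning in $L_i$. Order $X_i$ lexicographically, with each word preceding its extensions. This is a countable dense order. For each $j$, let $F_j$ be the set of words beginning with $y_j$, and let $B_j$ be the set of words beginning with a letter in $A_j$. Thus $X_1$ is the ordered union of the $F_j$ with $j$ odd and the $B_j$ with $j$ even, and $X_2$ is the ordered union of the others.

\medskip

Let $W_i$ be the group of bijections $f$ of $X_i$ with the following property: for each word $w$, possibly empty, there is an element $v_w$ of the appropriate group $V_1$ or $V_2$ such that $f(w\alpha)=f(w)\,v_w(\alpha)$ for all letters $\alpha$ that can follow $w$. Such a map preserves length, order, and each $F_j$ and $B_j$. For any word $u$, we have $f(ux)=f(u)f_u(x)$ with $f_u\in W_1$ or $W_2$. Two maps, or two actions, \emph{agree to length $n$} if they agree on all words of length at most $n$.

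\begin{lemma}\label{lma:extension}
Let $Y_0\subset Y$ be connected complexes with $\dim Y\le2$ and $H_2(Y,Y_0;\Q)=0$, and let $W$ be $W_1$ or $W_2$. Every homomorphism $\pi_1(Y_0)\to W$ is the restriction of a homomorphism $\pi_1(Y)\to W$. The extensions can be chosen so that homomorphisms agreeing to length $n$ have extensions agreeing to length $n$.
\end{lemma}

\begin{proof}
Let $W^{(n)}$ be the group induced by $W$ on words of length at most $n$. Then $W^{(0)}$ is trivial, $W$ is the inverse limit of the $W^{(n)}$, and $W^{(n+1)}=\mathcal M\rtimes W^{(n)}$, where $\mathcal M$ is the group of all functions from words of length $n$ to the appropriate vector space $V$. Suppose that $\theta_0:\pi_1(Y_0)\to W^{(n+1)}$ is given and that its truncation has been extended to $\theta:\pi_1(Y)\to W^{(n)}$. It is enough to lift $\theta$ to an extension of $\theta_0$, because we can then fix one lift for each pair $(\theta_0,\theta)$ and proceed by induction.

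Lifts of $\theta$ correspond to $1$-cocycles with values in $\mathcal M$. Coboundaries always extend from $\pi_1(Y_0)$ to $\pi_1(Y)$, so it suffices to show that $H^2(Y,Y_0;\mathcal M)=0$. Let $Y^w$ be the cover of $Y$ corresponding to the stabilizer of a word $w$, and let $Y_0^w$ be the preimage of $Y_0$. By Shapiro's lemma, $H^2(Y,Y_0;\mathcal M)$ is a product of groups $\mathrm{Hom}(H_2(Y^w,Y_0^w;\Q),V)$, one for each orbit of words of length $n$.

We show that $H_2(Y^w,Y_0^w;\Q)=0$ by induction on the length of $w$. The stabilizer of $w$ acts on the next letter through $V$. Hence $Y^{w\alpha}\to Y^w$ is a regular cover whose deck group $D$ embeds in $\Q$. The relative boundary map on $2$-chains of $Y^{w\alpha}$ is a map of free $\Q[D]$-modules. Its augmentation is the corresponding map for $Y^w$, which is injective. Thus any finite set of columns has a maximal minor with nonzero augmentation. Since $\Q[D]$ is a commutative domain, these columns are independent.
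\end{proof}

\begin{corollary}\label{cor:roots}
For $q\ge1$, one can choose a $q$th root in $W_i$ of each element of $W_i$ so that elements agreeing to length $n$ have roots agreeing to length $n$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lma:extension} to the mapping cylinder of a circle map of degree $q$.
\end{proof}

\subsection{Prescribing the action of the Conway sphere}

An action of $G_1$ on $X_1$ is \emph{adapted} if it has the form
\begin{equation*}
\gamma(\alpha x)=\gamma(\alpha)\,\sigma(\gamma,\alpha)(x),\qquad \sigma(\gamma,\alpha)\in W_2,
\end{equation*}
where $G_1$ acts on the first letter $\alpha$ by the ladder, and if $\sigma(\ell_c,y_j)=1$ for all odd $j$. Here $x$ may be empty. An adapted action preserves order and length, and $H$ acts through $W_1$. Adapted actions of $G_2$ on $X_2$ are defined by \eqref{eq:symmetry}.

\begin{prop}\label{prop:prescribe}
Let $u_j,v_j\in W_2$ be given for all odd $j$, and let $w_j\in W_2$ be given for odd $j$ with $-2h_1<j\le0$. There is an adapted action of $G_1$ such that:
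\begin{enumerate}
\item $\sigma(\mu_1,y_j)=u_j$ and $\sigma(\mu_2,y_j)=v_j$ for all odd $j$;
\item $\sigma(\mu_3,y_j)=w_j$ for odd $j$ with $-2h_1<j\le0$;
\item $\sigma(\mu_2,\alpha)=1$ unless $\alpha=y_j$ or $\alpha=\ell_ay_j$ for some odd $j$.
\end{enumerate}
It can be chosen so that data agreeing to length $n$ give actions agreeing to length $n+1$.
\end{prop}

\begin{proof}
Put $\sigma=1$ on the $G_1$-orbits in $L_1$ which contain no marked point. By (L1) and (L2), each remaining orbit $\mathcal O$ contains exactly one point $y=y_{j_0}$ with $-2h_1<j_0\le0$, and its marked points are the $\ell_c^ny$. The stabilizer $G_y$ is the preimage of $\langle m\rangle\le\Gamma$. For $\alpha\in\mathcal O$, choose $\gamma_\alpha\in G_1$ with $\gamma_\alpha y=\alpha$, taking $\gamma_\alpha=\ell_c^n$ when $\alpha=\ell_c^ny$. Any homomorphism $\theta:G_y\to W_2$ defines an adapted action over $\mathcal O$ by
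\begin{equation*}
\sigma(\gamma,\alpha)=\theta(\gamma_{\gamma\alpha}^{-1}\,\gamma\,\gamma_\alpha).
\end{equation*}

Define $z_\alpha\in G_y$ as follows. If $\alpha=\ell_ay_j$, let $z_\alpha=\gamma_{y_j}^{-1}\mu_1\gamma_{y_j}$, and otherwise let $z_\alpha=\gamma_\alpha^{-1}\mu_2\gamma_\alpha$. By \eqref{eq:strands1}, in both cases $z_\alpha$ is conjugate in $G_y$ to $\gamma_\alpha^{-1}\mu_2\gamma_\alpha$. No point $\ell_ay_j$ is marked, by (L3). Hence (1)-(3) hold provided that
\begin{equation*}
\theta(z_{\ell_ay_j})=u_j,\qquad\theta(z_{y_j})=v_j,\qquad\theta(\mu_3)=w_{j_0},\qquad\theta(z_\alpha)=1\text{ for all other }\alpha .
\end{equation*}

The cover of $T_1$ with group $G_y$ is homotopy equivalent to a $2$-complex. Attaching a disk along each $z_\alpha$ gives, up to homotopy, the cover of $E$ with group $\langle m\rangle$. This is a homotopy circle, since $E$ is aspherical. Attaching one more disk along $\mu_3$ gives a contractible space. Let $Y_0$ be a wedge of circles representing the $z_\alpha$ and $\mu_3$, and let $Y$ be the mapping cylinder of the map from $Y_0$ to the $2$-complex. Then $H_2(Y,Y_0;\Q)=0$, and Lemma \ref{lma:extension} supplies $\theta$, with the required dependence on the data.
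\end{proof}

\section{Gluing and Dehn filling}\label{sec:gluing}

We prove Theorem \ref{mainthm:a} in this section. Write the filling slope as $\mu_4^p\Lambda^q$ with $q\ge1$ and $\gcd(p,q)=1$. There are four steps.
\begin{enumerate}
\item Given adapted actions, use the filling relation to define embeddings $e_j:B_j\to F_j$.
\item Choose the actions so that they are compatible with their own embeddings.
\item Extend the embeddings to an isomorphism $X_2\cong X_1$, and show that the two actions of $H$ then coincide near $+\infty$.
\item Pass to germs, and exclude reducible fillings.
\end{enumerate}
For each integer $j$, put
\begin{equation*}
j_1=j-2h_2,\qquad j_2=j_1+s_1=j_3+s_2,\qquad j_3=j-2h_1 .
\end{equation*}
The two hypotheses of Theorem \ref{mainthm:a} say exactly that the expressions for $j_2$ agree and that $j_2<j$.

\subsection{Embedding the blocks}

Fix adapted actions $\rho_i$ of $G_i$ on $X_i$. Let $t_i\in W_i$ be equal to the chosen $q$th root of $\rho_i(\mu_4)$ on each $B_j\subset X_i$, and to the identity on each $F_j\subset X_i$. For $j\le0$, define $e_j:B_j\to F_j$ by $e_j(x)=y_jx$. For $j\ge1$, define recursively
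\begin{equation}\label{eq:recursion}
e_j=\begin{cases}
\ell_c\,e_{j_3}\,\ell_b\,e_{j_2}\,\ell_a\,e_{j_1}\,\ell_d\,t_2^{\,p} & j\text{ odd},\\[2pt]
\ell_d^{-1}\,e_{j_1}\,\ell_a^{-1}\,e_{j_2}\,\ell_b^{-1}\,e_{j_3}\,\ell_c^{-1}\,t_1^{-p} & j\text{ even}.
\end{cases}
\end{equation}
These compositions are defined by \eqref{eq:ladders}. For odd $j$, a point of $B_j$ passes successively through $B_{j_1}$, $F_{j_1}$, $B_{j_2}$, $F_{j_2}$, $B_{j_3}$, $F_{j_3}$, $F_j$. For even $j$, the indices $j_1$ and $j_3$ are exchanged.

\medskip

Let $\kappa_1$ be the map of $X_1$ which applies $\ell_c$ to the first letter and leaves the others unchanged, and define $\kappa_2$ on $X_2$ using $\ell_d^{-1}$. Then $\kappa_i$ normalizes $W_i$, and we have $\rho_1(\ell_c)\in\kappa_1W_1$ and $\rho_2(\ell_d^{-1})\in\kappa_2W_2$. A \emph{similarity of depth $n\ge1$} on $B_j\subset X_i$ is a map
\begin{equation*}
x\longmapsto u\,\kappa_i^lf(x),
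\end{equation*}
where $u$ is a word of length $n$, $l\in\Z$, and $f\in W_i$. Its image is $uB_{j'}$ for some $j'$. The identity $f(ux)=f(u)f_u(x)$ shows that a composition of similarities is a similarity, with the depths adding. It also shows that a similarity followed by an element of $G_1$ or $G_2$ is a similarity of the same depth. By induction, $e_j$ is a similarity of depth $n_j$, where $n_j=1$ for $j\le0$ and $n_j=n_{j_1}+n_{j_2}+n_{j_3}$ for $j\ge1$. These depths do not depend on the actions.

\medskip

For $\gamma\in H$ and $B_j\subset X_i$, let $\nu_j(\gamma)$ be the permutation of $F_j$ which equals $e_j\rho_i(\gamma)e_j^{-1}$ on $e_j(B_j)$ and is the identity elsewhere. Then $\nu_j$ is an action of $H$ on $F_j$. Since $e_j$ is a similarity, and elements of $V_i$ can be prescribed independently on different blocks, $\nu_j(\gamma)$ acts on the part of a word after $y_j$ by an element of $W_i$.

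\begin{prop}\label{prop:fixed}
There are adapted actions $\rho_1,\rho_2$ with the following properties, together with their counterparts under \eqref{eq:symmetry}.
\begin{enumerate}
\item On $F_j$, for odd $j$, we have $\rho_1(\mu_1)=\nu_j(\mu_1)$ and $\rho_1(\mu_2)=\nu_j(\mu_2)$.
\item On $F_j$, for odd $j$ with $-2h_1<j\le0$, we have $\rho_1(\mu_3)=\nu_j(\mu_3)$.
\item The support of $\rho_1(\mu_2)$ lies in the union of the sets $F_j$ and $\ell_aF_j$ with $j$ odd.
\end{enumerate}
\end{prop}

\begin{proof}
Given a pair of adapted actions, form the $\nu_j$. Apply Proposition \ref{prop:prescribe} with $(u_j,v_j,w_j)$ given by $(\nu_j(\mu_1),\nu_j(\mu_2),\nu_j(\mu_3))$, and do the same on side $2$. This defines a map $\Phi$ from pairs of adapted actions to pairs of adapted actions. We need a fixed point of $\Phi$.

Suppose that two pairs agree to length $n$. By Corollary \ref{cor:roots}, so do their maps $t_i$. We claim that they give the same value of $e_j(x)$ whenever this word has length at most $n+1$. This is clear for $j\le0$. For $j\ge1$, consider \eqref{eq:recursion}. The three embeddings there produce words of length at most $n+1$, and are covered by induction. The leftmost factor is applied to a word with marked first letter, where by adaptedness it does not depend on the action. Every other factor is applied before the last embedding, and hence to a word of length at most $n$. This proves the claim.

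As $n_j\ge1$, the two pairs give maps $\nu_j$ which agree on the words of $F_j$ of length at most $n+1$. The data supplied to Proposition \ref{prop:prescribe} therefore agree to length $n$, and the images of the two pairs under $\Phi$ agree to length $n+1$. All pairs agree to length $1$. So the iterates under $\Phi$ of the pair with $\sigma=1$ stabilize on words of each length, and their limit is a fixed point.
\end{proof}

\subsection{Identifying the two ordered sets}

Fix actions as in Proposition \ref{prop:fixed}. For each $j$, one of the sets $B_j$ and $e_j(B_j)$ lies in $X_1$ and the other lies in $X_2$. Call them $D_j^1\subset X_1$ and $D_j^2\subset X_2$. The sets $D_j^i$ are convex and are ordered by $j$. Let $U_j^i$ be the gap between $D_j^i$ and $D_{j+1}^i$.

\begin{lemma}\label{lma:psi}
There is an order isomorphism $\psi:X_2\to X_1$ which equals $e_j$ on $D_j^2$ for odd $j$, equals $e_j^{-1}$ on $D_j^2$ for even $j$, and satisfies
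\begin{equation}\label{eq:loop}
\psi=t_1^{\,p}\,\ell_c\,\psi\,\ell_b\,\psi^{-1}\,\ell_a\,\psi\,\ell_d\,t_2^{\,p}
\end{equation}
on $D_j^2\cup U_j^2$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Each gap is the part of some $F_j$ lying above or below $e_j(B_j)=uB_{j'}$. The part above has least element $uy_{j'+1}$, and the part below has least element $y_j$. Neither has a greatest element. So each gap is isomorphic to $\Q\cap[0,1)$, and there is an order isomorphism $\psi$ with the required values on all the $D_j^2$.

For any such $\psi$, let $\Psi$ be the right side of \eqref{eq:loop}; it is an order isomorphism $X_2\to X_1$. By \eqref{eq:recursion}, and because $t_i$ is trivial on each $F_j\subset X_i$, we have $\Psi=\psi$ on $D_j^2$ for $j\ge1$. Hence $\Psi(U_j^2)=U_j^1$ for $j\ge1$. To compute $\Psi(x)$ for $x\in D_j^2$, one evaluates $\psi^{\pm1}$ at points of $D_{j_1}^2$, $D_{j_2}^1$, $D_{j_3}^2$. A point of $U_j^2$ lies below $D_{j+1}^2$, so by monotonicity its three evaluation points all lie below the $j$th gaps. We may therefore redefine $\psi$ to be $\Psi$ on $U_1^2$, then recompute $\Psi$ and do the same on $U_2^2$, and so on. No step disturbs \eqref{eq:loop} at lower points.
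\end{proof}

Use $\psi$ to identify $X_2$ and $X_1$ with one set $X$, and drop the superscripts. Thus $F_j=U_{j-1}\cup D_j\cup U_j$. Put $X^+=\bigcup_{j\ge1}(D_j\cup U_j)$ and $t=t_1t_2$. The map $t$ equals $t_1$ on $D_j$ for even $j$, equals $t_2$ on $D_j$ for odd $j$, and is trivial on the gaps. Equation \eqref{eq:loop} becomes
\begin{equation}\label{eq:longitude}
\ell_c\ell_b\ell_a\ell_d=t^{-p}\quad\text{on }X^+ .
\end{equation}

\begin{prop}\label{prop:agree}
The actions $\rho_1$ and $\rho_2$ of $H$ coincide on $X^+$. For $j\ge1$, they preserve $D_j$ and fix $U_j$ pointwise.
\end{prop}

\begin{proof}
By Proposition \ref{prop:fixed}(1) and its counterpart, $\rho_1(\mu_2)$ and $\rho_2(\mu_2)$ agree on every $D_j$ and are trivial on every gap. Write $\mu_2$ for this map. For odd $j$, its restriction to $\ell_aF_j$ is $\ell_a\rho_1(\mu_1)\ell_a^{-1}$, which is supported in $\ell_aD_j$. Together with Proposition \ref{prop:fixed}(3), and the same reasoning on side $2$, this gives
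\begin{equation}\label{eq:support}
\supp\mu_2\subset\bigcup_{j\text{ odd}}\ell_aD_j\ \cup\bigcup_{j\text{ even}}\ell_b^{-1}D_j .
\end{equation}

Let $j\ge1$ be odd. We claim that
\begin{equation}\label{eq:key}
\ell_c\,\nu_{j_3}(\mu_3)\,\ell_c^{-1}=\nu_j(\mu_4)\quad\text{on }F_j .
\end{equation}
The map $\nu_{j_3}(\mu_3)$ is supported in $D_{j_3}$, where it equals $\rho_2(\mu_3)=\ell_b\mu_2\ell_b^{-1}$. For odd $j'$, we have $\ell_b\ell_aD_{j'}\subset D_{j'+s_1-s_2}$, and this index is $j_3$ only when $j'=j_1$. So by \eqref{eq:support}, the support of $\nu_{j_3}(\mu_3)$ lies in
\begin{equation*}
\ell_b\ell_aD_{j_1}=\ell_b\ell_a\ell_dD_j=\ell_c^{-1}D_j .
\end{equation*}
On this set, $\nu_{j_3}(\mu_3)$ is the conjugate of $\rho_1(\mu_1)|_{D_{j_1}}$ by $\ell_b\ell_a$. On $D_{j_1}$ we have $\rho_1(\mu_1)=\rho_2(\mu_1)=\ell_d\rho_2(\mu_4)\ell_d^{-1}$. By \eqref{eq:longitude}, the left side of \eqref{eq:key} is therefore trivial outside $D_j$ and equals $t_2^{-p}\rho_2(\mu_4)t_2^{\,p}$ on $D_j$. Since $t_2^q=\rho_2(\mu_4)$ on $D_j$, the claim follows.

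Now compare the actions $\rho_1$ and $\nu_j$ of $H$ on $F_j$, for odd $j$. They agree on $\mu_1$ and $\mu_2$, so they are equal as soon as they agree on $\mu_3$ or on $\mu_4$. By Proposition \ref{prop:fixed}(2), they are equal for $-2h_1<j\le0$. If $j\ge1$ and they are equal for the index $j_3=j-2h_1$, then on $F_j$
\begin{equation*}
\rho_1(\mu_4)=\ell_c\,\rho_1(\mu_3)\,\ell_c^{-1}=\ell_c\,\nu_{j_3}(\mu_3)\,\ell_c^{-1}=\nu_j(\mu_4).
\end{equation*}
By induction, $\rho_1=\nu_j$ on $F_j$ for all odd $j\ge1$. Symmetrically, $\rho_2=\nu_j$ on $F_j$ for all even $j\ge1$. Since $U_j\subset F_j\cap F_{j+1}$, the proposition follows.
\end{proof}

In particular, $t^q=\mu_4$ on $X^+$, so $\mu_4^p\Lambda^q$ is the identity on $X^+$.

\subsection{Proof of Theorem \ref{mainthm:a}}

We add one coordinate, so that the action also detects first homology. Let $\ab:\pi_1(M)\to\Z$ send each $\mu_i$ to $1$, and put $k=p+q\ab(\Lambda)$. Then $H_1(M(r))=\Z/k$ and $\gcd(k,q)=1$. Define $f:X\to\frac kq\Z$ by $f=0$ outside $X^+$, and
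\begin{equation*}
f(x)=f(\ell_dx)-f(\ell_a\ell_dx)+f(\ell_b\ell_a\ell_dx)+\tfrac kq\qquad(x\in X^+).
\end{equation*}
As in Lemma \ref{lma:psi}, the three points on the right lie in $D_{j_1},D_{j_2},D_{j_3}$ when $x\in D_j$, and lie below $U_j$ when $x\in U_j$. So this defines $f$ successively on $D_1,U_1,D_2,\dots$, and $f$ is constant on each $D_j$. By Proposition \ref{prop:agree}, $f$ is $H$-invariant on $X^+$.

\medskip

Order $X\times\Q$ lexicographically, and set
\begin{equation*}
\gamma(x,z)=\begin{cases}(\gamma x,\ z+\ab(\gamma)) & \gamma\in G_1,\\ (\gamma x,\ z+\ab(\gamma)+f(\gamma x)-f(x)) & \gamma\in G_2 .\end{cases}
\end{equation*}
These are order-preserving actions, and they agree on $H$ over $X^+$. Over $X^+$, the element $\Lambda$ adds $\ab(\Lambda)-k/q=-p/q$ to the second coordinate, so $\mu_4^p\Lambda^q$ acts trivially there. We obtain a homomorphism
\begin{equation*}
\varphi:\pi_1(M(r))\longrightarrow\mathcal G,
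\end{equation*}
where $\mathcal G$ is the group of germs at $+\infty$ of order automorphisms of $X\times\Q$. It is nontrivial, because $\ell_cD_j=D_{j+2h_1}$ for even $j$. The group $\mathcal G$ is left-orderable (compare \cite{mann}): it acts faithfully on the totally ordered set of sequences tending to $+\infty$, taken modulo a nonprincipal ultrafilter.

\medskip

Any $\gamma\in\pi_1(M)$ changes the second coordinate of a sufficiently high point by an element of $\ab(\gamma)+\frac kq\Z$. If $\varphi(\gamma)=1$, it follows that $k$ divides $q\ab(\gamma)$, and hence $\ab(\gamma)$. So $\ker\varphi$ dies in $H_1(M(r))$. As $\mathcal G$ is torsion-free, every torsion element of $\pi_1(M(r))$ is null-homologous. Thus $M(r)$ has no lens space summand.

The knot $K$ is nontrivial, since its Conway sphere is essential. The zero filling of a nontrivial knot is irreducible \cite{gabai}, and any other reducible filling has a lens space summand by Theorem 3 of \cite{gordonluecke}. Hence $M(r)$ is irreducible. Finally, the fundamental group of a compact orientable irreducible $3$-manifold is left-orderable if it has a nontrivial homomorphism to a left-orderable group, by Theorem 1.1 of \cite{brw}. This completes the proof. \qed

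\section{Families of knots with all slopes orderable}\label{sec:families}

\begin{proof}[Proof of Theorem \ref{mainthm:b}]
We apply Proposition \ref{prop:types}. In case (1), both tangles have ladders with $2h_i+s_i=3$. Since $h_1\ge1$, we have $s_1\le1<2h_2$. In case (2), both have ladders of type $(1,1)$, or both have ladders of type $(1,-1)$. In case (3), the orientations of the two copies agree up to reversing both strands. By Lemma \ref{lma:reverse}, both have ladders of the same type $(1,s)$, with $s<0$. In each case Theorem \ref{mainthm:a} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:c}]
We use the representations computed in Section 6 of \cite{wang} and tabulated in the proof of Proposition 7.2 there. Identify $\R/\Z$ with $\R P^1$ by $x\mapsto[\cos\pi x:\sin\pi x]$. For $i=1,2$, these are homomorphisms $\pi_1(T_i)\to\widetilde{PSL}_2(\R)\subset\HZ$ which kill the meridian of the trivial strand and have the following properties.
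\begin{itemize}
\item The meridian of the knotted strand is the lift, with translation number $0$, of an upper triangular unipotent matrix. It therefore fixes $0$.
\item The piece of the longitude along the knotted strand lifts an upper triangular matrix and has integral translation number $\eta_i$. It therefore sends $0$ to $\eta_i$.
\item The piece along the trivial strand is the lift, with translation number $0$, of $\left(\begin{smallmatrix}1&0\\ \alpha_i&1\end{smallmatrix}\right)$. It therefore sends $0$ to $\frac1\pi\arctan\alpha_i$.
\item In all six classes, $\alpha_1\alpha_2<0$ and $\eta_1\eta_2<0$.
\end{itemize}
If the knotted strand is the $(2,2n+1)$ torus knot, choose the root called $r_{n,n-1}$ in \cite{wang}, for which $|\eta_i|=2n-1$. If it is a twist knot, then $|\eta_i|=1$. In both cases $|\eta_i|=2g(T_i)-1$.

Our $\ell_a$ and $\ell_c$ are the inverses of these two pieces, up to powers of $m$. After a reflection if necessary, each representation is thus a maximal action with $0<|\ell_a(0)|<1$, in which $\ell_a(0)$ has the sign of $\alpha_i\eta_i$. This sign is the same for $i=1,2$. By Proposition \ref{prop:sharp} and Proposition \ref{prop:types}(1), the two tangles have ladders of the same type $(1,\pm1)$. Apply Theorem \ref{mainthm:a}.
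\end{proof}

The hypotheses of Theorem \ref{mainthm:b}(1) and (2) depend on the strand $a$ only through its homotopy class in the exterior of $c$. Every element of $\Gamma$ arises as $\ell_a$ for some arc, and crossings of $a$ with itself can be changed freely. The following arborescent examples are among the simplest.

\begin{corollary}\label{cor:arborescent}
For $i=1,2$, let $T_i$ be the sum of the clasp tangle $1/2$ and a rational tangle whose denominator closure is a two-bridge knot of genus at least two. If $K$ is obtained by gluing $T_1$ to $T_2$ in any way, then $\pi_1(M(r))$ is left-orderable for every $r\in\Q$.
\end{corollary}

\begin{proof}
Let $a$ be the outer arc of the clasp. Then $c$ has the type of the two-bridge knot, and $m$ and $\ell_a^{\pm1}$ are the meridians of its two closing arcs. These generate the nonabelian group $\Gamma$, so $\ell_a\notin P$. Hence $T_i$ is hooked and $N(T_i)=1\le2g(T_i)-2$.
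\end{proof}

\begin{remark}\label{rmk:cable}
Let $K$ be a $(2,n)$-cable of $J_1\#J_2$, where $n$ is odd and both $J_i$ are nontrivial. The decomposing sphere is a Conway sphere for $K$, and in each tangle the two strands run parallel along a knotted arc. Here $\ell_a$ is a longitude of $J_i$, so $\ell_a\notin\langle m\rangle$ and the sphere is essential. But $M(2n)$ has $\R P^3$ as a connected summand \cite{gordon}, so its group is not left-orderable. This is why Conjecture \ref{conj:main} assumes irreducibility. These tangles are not hooked, since $\ell_a\in P$.
\end{remark}

\section{Future directions}\label{sec:future}

Conjecture \ref{conj:main} remains open in general, and our method leaves three kinds of cases.

\subsection{Opposite signs in genus one}

Suppose that $T_1$ has positive sign, and that $T_2$ has negative sign, genus one, and length one. The ladders of Proposition \ref{prop:types} then have $2h_1+s_1\ge3$ and $2h_2+s_2=1$, so Theorem \ref{mainthm:a} does not apply to them. This already occurs for half of the ways of matching the endpoints of two trefoil-trivial tangles to form a knot.

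\subsection{Long strands}

When $N(T_i)$ is large compared with $g(T_i)$, the quantities $2h_i+s_i$ need not match, or the index $j_2$ may exceed $j$, so that \eqref{eq:recursion} is no longer a recursion. Theorem \ref{mainthm:b}(3) shows that length alone is not an obstruction.

\subsection{Unknotted strands}

A tangle with two unknotted strands has no ladder. To treat it along these lines, one would need an action of the tangle group in which $H$ has fixed points and neither strand is killed. We also do not address Wang's conjecture on the Conway and Kinoshita-Terasaka knots (Section 8 of \cite{wang}).

\end{document}
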